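# The front of a catalytic branching random walk on $\mathbb Z^d$: limit laws in every direction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a branching random walk on $\mathbb Z^d$ whose branching rates are constant outside a finite set of catalysts. In every direction we find the limit law of the time at which a distant site is first reached, and of the particle configuration near that site. Each direction is pushed, critical or pulled, with logarithmic correction $(d-1)/2$, $d/2$ or $(d+2)/2$ respectively. All three types can occur on one front, and one explicit formula gives the centering across the transition. Purely catalytic and homogeneous branching random walks are special cases.

## 1. Introduction

### 1.1 The model

Particles move independently in continuous time, jumping from $y$ to $y+z$ at rate $q(z)$. We assume that this walk $S$, with generator $\mathcal L$, is irreducible, and that
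$$H(r)=\sum_z q(z)(e^{r\cdot z}-1)<\infty\qquad\text{for all }r\in\mathbb R^d .$$
A particle at $y$ is replaced by $j\ge0$ particles at rate $\beta_j(y)$, where $\sum_j j^2\beta_j(y)<\infty$. Outside a finite set $K$ of *catalysts*, $\beta_j(y)=\beta_j$ does not depend on $y$. The process with rates $\beta_j$ everywhere is the *homogeneous process*. Put
$$b=\sum_j(j-1)\beta_j,\qquad V(y)=\sum_j(j-1)\beta_j(y)=b+v(y),\qquad \psi=H+b .$$
No sign is imposed on $b$ or $v$. The model of Bulinskaya [5] is the case $\beta_j\equiv0$.

The process starts from one particle, at the origin unless indicated otherwise. Let $X_i(t)$ be the particle positions, $N_t(y)$ the number of particles at $y$, and $(\mathcal F_t)$ the natural filtration. Define
$$T(x)=\inf\{t:N_t(x)>0\},\qquad M_t(y,z)=\mathbb E_yN_t(z),\qquad \nu=\lim_{t\to\infty}t^{-1}\log M_t(0,0).$$
By supermultiplicativity and irreducibility the limit exists, and
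$$M_t(y,z)\le C_{y,z}e^{\nu t}. \tag{1}$$

**We assume throughout that $\nu>0$.** Then $M_t(0,0)>1$ for some $t$. Hence the event $\mathcal I$ that the origin is occupied at arbitrarily large times has positive probability.

### 1.2 Previous results

*Branching only at catalysts.* Carmona and Hu [7] treated $d=1$. Bulinskaya found the limit shape on $\mathbb Z^d$ [5], and later the fluctuations of the projections $\max_i r\cdot X_i(t)$ [6]. For Brownian particles, Nishimori and Shiozawa [17] found the limit law of the maximal norm. Hebbar and Koralov [11] found a mixed Poisson limit in bounded windows at the Brownian front, with correction $(d-1)/2$.

*Catalysts and background branching.* For Brownian particles on the line with a nonnegative perturbation of the branching rate, Lalley and Sellke [15] found the limit law of the maximum and identified three regimes. Bocharov and Wang [3] found the speed for a point catalyst on the line. On $\mathbb Z^d$, Mailler and Schapira [16] studied localisation of the bulk of the population. I know of no second-order result on the front for $d\ge2$.

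*No catalysts.* Limit laws are classical in one dimension [4, 14, 1]. For the Brownian case in $\mathbb R^d$ see [9, 19]. For random walks in $d\ge2$ less is known.

- Blanchet and Zhang [2] proved tightness of first passage times for discrete-time non-lattice walks. They asked whether these times converge in law.
- Hu [12] located the front of the nearest-neighbour Fisher–KPP equation on $\mathbb Z^d$ up to $O(1)$ along the coordinate axes, and proved an upper bound in all directions. That paper gives neither a matching lower bound in other directions nor convergence of the $O(1)$ term.

### 1.3 Results

Write $\Sigma_r=\nabla^2\psi(r)$, $\Delta(r)=r\cdot\nabla\psi(r)-\psi(r)$ and $p=(d+2)/2$. The function $\psi$ is strictly convex and superlinear. For $x\ne0$ let
$$\tau(x)=\max_{r\in\mathbb R^d}\frac{r\cdot x}{\max(\psi(r),\nu)} .$$
The convex function $r\mapsto\tau\max(\psi(r),\nu)-r\cdot x$ is nonnegative and vanishes exactly at the maximisers. So a maximiser satisfies $\psi(r)\ge\nu$ and $x=n\nabla\psi(r)$, where $0<n\le\tau$, and $n=\tau$ if $\psi(r)>\nu$. By strict convexity the maximiser $r=r(x)$ is unique, and hence continuous in $x/|x|$. With $g=\psi(r)-\nu$ we obtain
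$$\psi(r)(\tau-n)=n\Delta(r),\qquad g\ge0,\qquad \Delta(r)\ge0,\qquad g\,\Delta(r)=0 . \tag{2}$$
Call the direction of $x$ **pushed** if $\Delta>0$, **pulled** if $g>0$, and **critical** if $\Delta=g=0$.

With all quantities evaluated at $r(x)$, put $\omega^2=\nabla\psi\cdot\Sigma^{-1}\nabla\psi$ and
$$J(x)=\int_{\mathbb R}(n\Delta+\psi a)^+\exp\Big(-ga-\frac{\omega^2a^2}{2n}\Big)da\ \asymp\ \frac{n(1+\Delta\sqrt n)}{(1+g\sqrt n)^2}, \tag{3}$$
$$t_0(x)=\tau+\frac p\psi\log n,\qquad t_1(x)=t_0(x)-\frac1\nu\log J(x).$$

Two random variables appear in the limit. For a pulled direction $\theta$, with $r_\theta=r(\theta)$, let
$$\ell_i(s)=\psi(r_\theta)s-r_\theta\cdot X_i(s),\qquad Z_\theta=\lim_{s\to\infty}\sum_i\ell_i(s)e^{-\ell_i(s)} .$$
If $\theta$ is not pulled, then $\mathcal L+V$ has positive right and left eigenfunctions $\varphi,\varphi^*$ with eigenvalue $\nu$ and $\sum\varphi\varphi^*=1$ (Lemma 7). In that case let
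$$W=\lim_{s\to\infty}e^{-\nu s}\sum_i\varphi(X_i(s)),\qquad \chi_\theta=\sum_{w\in K}\varphi^*(w)v(w)e^{r_\theta\cdot w}.$$

**Theorem 1.** *Let $|x|\to\infty$ in $\mathbb Z^d$ with $x/|x|\to\theta$, at any rate. For $\lambda\in\mathbb R$ set*
$$(t,\Xi)=\begin{cases}\big(t_0(x)+\lambda/\psi(r(x)),\ Z_\theta\big)&\text{if $\theta$ is pulled},\\[2pt] \big(t_1(x)+\lambda/\nu,\ \chi_\theta W\big)&\text{if $\theta$ is pushed or critical}.\end{cases}$$

*(a) There is $\kappa\in(0,\infty)$, depending only on $r_\theta$ and the homogeneous process, such that for every event $E$,*
$$\mathbb P(T(x)>t;\,E)\longrightarrow\mathbb E\big[\exp(-\kappa e^\lambda\Xi);\,E\big].$$

*(b) The configuration $(N_t(x+y))_{y\in\mathbb Z^d}$ converges in law. For each nonzero finitely supported $f:\mathbb Z^d\to[0,\infty]$ there is $\kappa_f\in(0,\infty)$, depending only on $f$, $r_\theta$ and the homogeneous process, such that*
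$$\mathbb E\exp\Big(-\sum_yf(y)N_t(x+y)\Big)\longrightarrow\mathbb E\exp(-\kappa_fe^\lambda\Xi).$$

*(c) The limit $Z_\theta$ exists in probability, is finite, and is a.s. positive on survival. The limit $W$ exists a.s., is finite, and is a.s. positive on $\mathcal I$. Also $\chi_\theta>0$.*

In pulled directions $J$ tends to a positive constant. By compactness of the sphere, $T(x)-t_1(x)$ is therefore tight on $\mathcal I$ as $|x|\to\infty$, uniformly over all directions. By (3):

| Direction | $T(x)-\tau(x)$, up to tight terms | Random shift given by |
|---|---|---|
| pushed | $\frac{d-1}{2\nu}\log n$ | $W$ |
| critical window, $g+\Delta=O(n^{-1/2})$ | $\frac{d}{2\nu}\log n$ | $W$ |
| pulled | $\frac{d+2}{2\psi}\log n$ | $Z_\theta$ |

**The model of [5].** If $b\le0$, then $\Delta(r)>0$ for $r\neq0$, so every direction is pushed. For $\beta_j\equiv0$, the surface $\{\tau=1\}$ is Bulinskaya's propagation front. Theorem 1 gives the correction and the limit law at each of its points.

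**The homogeneous case.** If $K=\varnothing$, then $\nu=\min\psi$ and every direction is pulled. Part (a) answers the question of [2] for continuous-time lattice walks. Part (b) gives convergence in every direction, with a convergent phase, for the equation $\partial_tu=\mathcal Lu+u(1-u)$ with a centered walk and finitely supported data. The discrete-time model of [2] and the general nonlinearities of [12] are not treated here.

**Coexistence.** Let $d\ge2$ and $H(r)=\sum_i(\cosh r_i-1)$. Choose $v$ so that $\Lambda=\nu-b>0$; this number does not depend on $b$. A direction $\theta$ is pushed, critical or pulled according as $\Delta$ is positive, zero or negative at the point of $\{H=\Lambda\}$ with outer normal $\theta$.

Define $G(\cosh u-1)=u\sinh u$. Then $G(0)=0$, and $G$ is strictly convex because $G'=1+u\coth u$. So the interval
$$dG(\Lambda/d)-\Lambda<b<G(\Lambda)-\Lambda$$
is nonempty. For such $b$ the axes are pushed, the diagonals are pulled, and critical directions lie between them.

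### 1.4 Method

The main step is Theorem 2, a sharp estimate for the homogeneous process that holds from the front out to the large deviation region. It starts from the Feynman–Kac formula, as in [4, 8]. It also tracks the mass and first moment of the tilted solution, quantities used in [12] as well. The ballot estimate it needs is obtained by combining cyclic invariance [20] with a heavy-traffic argument in the style of Kingman [13]. We then add the catalysts and condition at a fixed time, following [14].

We use the many-to-one and many-to-two formulas [10] freely. The constants $c,C>0$ may change from line to line.

## 2. Random walk estimates

Let $P^r$ be the law of the walk with rates $q(z)e^{r\cdot z}$, and write $P^r_t(z)=P^r(S_t=z)$. This walk has drift $\nabla\psi(r)$ and covariance $\Sigma_r$. Put $\sigma_r^2=r\cdot\Sigma_rr$.

We use two standard facts, both uniform for $r$ in compact sets. The first is the local central limit theorem: $t^{d/2}P^r_t(z)$ differs from the $\mathcal N(0,\Sigma_r)$ density at $(z-t\nabla\psi(r))/\sqrt t$ by $o(1)$, uniformly in $z$. The second is that, for each $c_0>0$,
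$$P^r\Big(\sup_{u\le s}|S_u-u\nabla\psi(r)|>c_0s^{2/3}\Big)\le Ce^{-cs^{1/3}} . \tag{4}$$

If $z/t=\nabla\psi(\rho)$ stays bounded, the first fact gives
$$\frac{P^\rho_{t-s}(z-y)}{P^\rho_t(z)}\le C\Big(\frac{t}{1+t-s}\Big)^{d/2}\le C(1+s)^{d/2}\qquad(0\le s\le t,\ t\ge1). \tag{5}$$
This ratio is the density on $[0,s]$, with respect to $P^\rho$, of the bridge from $0$ to $z$ in time $t$. It is bounded for $s\le t/2$. It tends to $1$ if $t\to\infty$, $s=o(t)$ and $y-sz/t=o(\sqrt t)$.

**Lemma 3.** *Under $P^r$, let $\xi_s=a\pm r\cdot(S_s-s\nabla\psi(r))$ with $a\ge0$, and let $\vartheta=\inf\{s:\xi_s<0\}$. Uniformly in $a$, and in $r$ in a compact subset of $\mathbb R^d\setminus\{0\}$,*
$$E\int_0^\vartheta e^{-\xi_u/2}du\le C,\qquad a\le E[\xi_s;\vartheta>s]\le a+C,\qquad P(\vartheta>s)\le\frac{C(1+a)}{\sqrt{1+s}} .$$

*Proof.* Let $\mathcal A$ be the generator of $\xi$. Since $\xi$ is centered and nondegenerate, $\mathcal Ae^{-x/2}=c_1e^{-x/2}$ with $c_1\ge c$. For large fixed $R$, the bounded function $f(x)=\min(e^{-x/2},e^{R})$ therefore satisfies $\mathcal Af(x)\ge\frac12c_1e^{-x/2}$ on $x\ge0$. Dynkin's formula gives the first bound.

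The jumps have all exponential moments, so $E|\xi_\vartheta|\le CE\int_0^\vartheta e^{-\xi_u/2}du\le C$. Optional stopping gives the second bound.

Finally, $(\xi_s-a)^+$ and $\mathbf 1_{\{\vartheta>s\}}$ are increasing functions of the increments. For $s\ge1$, Harris's inequality gives
$$c\sqrt s\,P(\vartheta>s)\le E[(\xi_s-a)^+;\vartheta>s]\le a+C.\qquad\square$$

**Lemma 4 (ballot estimate).** *Let $t\to\infty$, $\rho\to r\ne0$ and $z/t\to\nabla\psi(r)$. Let $S$ be the bridge from $0$ to $z$ in time $t$, and let $X_u=\rho\cdot(S_u-uz/t)+\delta u$. Suppose that, for fixed $\varepsilon,\eta\in(0,1)$,*
$$\delta\to0,\qquad \delta t\ge t^\varepsilon,\qquad \delta^{-\eta}\le a\le\delta^{-\varepsilon/4}.$$
*Then $P(\inf_{[0,t]}X\ge-a)\sim2a\delta/\sigma_r^2$.*

*Proof.* Extend $S$ to $[0,\infty)$ with $t$-periodic increments. The law of the increments is invariant under time shifts. Put
$$U_s=X_s-\inf_{u\ge s}X_u,\qquad R=\inf_{u\ge1}X_u-\inf_{u\ge0}X_u,\qquad X^*=\sup_{[0,1]}|X| .$$
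Since $X$ gains $\delta t>0$ in each period, $U_0=-\inf_{[0,t]}X$. We have $U_0=U_1-X_1+R$, and $U_0,U_1$ have the same law. Hence $ER=EX_1=\delta$. For the same reasons, with $\lambda=\gamma/a$ and $\gamma>0$ fixed,
$$E\big[e^{-\lambda U_1}(e^{\lambda X_1}-1)\big]=E\big[e^{-\lambda U_0}(e^{\lambda R}-1)\big]. \tag{6}$$

*The right side.* We have $0\le R\le2X^*$, and $U_0\le X^*$ whenever $R>0$. On $\{X^*\le\sqrt a\}$ the integrand is therefore $(1+o(1))\lambda R$. By (5), $X^*$ has bounded exponential moments of every order. So the complement contributes $O(e^{-\sqrt a})=o(\lambda\delta)$, and the right side is $(1+o(1))\lambda\delta$.

*The left side.* Let $m=t^\varepsilon$, and let $\mathcal G$ be generated by the increments on $[1,t+1-m]$. By (4) and (5), outside an event of probability $O(e^{-t^c})$,
$$|S_{t+1}-S_{t+1-u}-uz/t|\le m^{2/3}\qquad\text{for all }u\le m .$$
In that case $|X_{t+1}-X_{t+1-u}|<\delta t$ for $u\le m$. So $U_1$ equals the $\mathcal G$-measurable variable $X_1-\inf_{[1,t+1-m]}X$.

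Given $\mathcal G$, the remaining piece is a bridge of length $m$, and $X_1$ is the increment of $X$ over its last unit of time. Suppose its mean velocity is within $m^{-1/3}$ of $z/t$. Then $E[X_1|\mathcal G]=\delta+O(m^{-1/3})=o(\lambda)$. By (5) for this shorter bridge, $E[X_1^2|\mathcal G]\to\sigma_r^2$, and the conditional exponential moments are bounded. So the left side of (6) is
$$(1+o(1))\tfrac12\lambda^2\sigma_r^2\,Ee^{-\lambda U_0}+O(e^{-t^c}).$$

It follows that $Ee^{-\gamma U_0/a}\sim(2a\delta/\sigma_r^2)\,\gamma^{-1}$ for every $\gamma>0$. By the continuity theorem for Laplace transforms, the law of $U_0/a$ divided by $2a\delta/\sigma_r^2$ converges vaguely to Lebesgue measure on $[0,\infty)$. Evaluate it on $[0,1]$. $\square$

## 3. The homogeneous process

We prove parts (a) and (b) of Theorem 1 together. Let $\Pi_t(x)$ denote either $\mathbf 1_{\{T(x)>t\}}$ or $\exp(-\sum_yf(y)N_t(x+y))$. We write $\kappa$ for the constant in either case. For the homogeneous process, put $h(t,z)=1-\mathbb E_0\Pi_t(z)$. Define
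$$\Phi(t,z)=\sup_\rho\,(\rho\cdot z-t\psi(\rho)),\qquad Y(t,z)=\Phi(t,z)+p\log t .$$

**Theorem 2.** *Let $\psi(r)>0$ and $\Delta(r)\ge0$. There are constants $\kappa,C\in(0,\infty)$ such that, whenever $t\to\infty$ and $z/t\to\nabla\psi(r)$, we eventually have*
$$\big|h(t,z)e^{Y}-\kappa Y^+\big|\le o(1)\,Y^++C,\qquad Y=Y(t,z).$$
*Moreover, if $f$ is finite, then $\kappa_{\epsilon f}\to0$ as $\epsilon\downarrow0$.*

The statement holds along every such sequence. It is therefore uniform when $z/t$ ranges over shrinking neighbourhoods of $\nabla\psi(r)$. We use this remark, and its analogue for Lemma 4, without further comment.

### Step 0: a killed walk

Let $F(u)=\sum_j\beta_j(1-u-(1-u)^j)$. This function is concave and $C^2$ on $[0,1]$, so $F(u)=u(b-k(u))$ with $0\le k(u)\le Cu$. The branching property gives
$$\partial_th(t,z)=\sum_yq(y)\big(h(t,z-y)-h(t,z)\big)+F(h(t,z))+\mu(t)\mathbf 1_{\{z=0\}} .$$
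The initial value $h(0,\cdot)$ is nonzero and finitely supported. For Laplace functionals, $\mu=0$. For hitting times $h(t,0)=1$, and $\mu(t)=\sum_yq(y)(1-h(t,-y))-F(1)$ is nonnegative and bounded.

The martingale $\sum_ie^{\rho\cdot X_i(s)-\psi(\rho)s}$ gives, by Markov's or Doob's inequality,
$$h(s,y)\le Ce^{-\rho\cdot y+\psi(\rho)s}\qquad\text{whenever }\psi(\rho)\ge0, \tag{7}$$
with $C$ locally uniform in $\rho$.

For $\rho$ near $r$, put $L(s,y)=\rho\cdot y-\psi(\rho)s$ and $\delta=\Delta(\rho)$. Define a finite measure $Q=Q^\rho$ on paths as follows.

- A walker is born at time $\alpha=0$ at $y$ with weight $h(0,y)e^{\rho\cdot y}$, or at time $\alpha\in da$ at $0$ with weight $e^{-\psi(\rho)a}\mu(a)\,da$.
- It then moves according to $P^\rho$.
- It is killed at rate $k(h(s,S_s))$, at a time $\zeta$. For convenience its path continues after $\zeta$.

The process $L_s=L(s,S_s)$ has drift $\delta$. The function $he^L$ solves the forward equation of this killed walk, so
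$$Q(\alpha\le s<\zeta,\ S_s=y)=h(s,y)e^{L(s,y)}\le e^{L(s,y)} . \tag{8}$$
By (7), the killing rate is at most $C\min(1,e^{-L_s})$.

Given $(t,z)$, choose $\rho$ with $\nabla\psi(\rho)=z/t$. Then $\Phi=\Phi(t,z)=L(t,z)=\delta t$. On paths up to time $t$, let $B=Q(\,\cdot\,;\alpha\le t,S_t=z)/P^\rho_t(z)$. With $c_r=(2\pi)^{-d/2}(\det\Sigma_r)^{-1/2}$, (8) gives
$$h(t,z)=(c_r+o(1))\,t\,e^{-Y}B(\zeta>t). \tag{9}$$
By (5), $B(\alpha>s)\le Ce^{-cs}$. Also $B\le C(1+s)^{d/2}Q$ on events in $\{\alpha\le s\}$ that are determined by time $s\le t$.

### Step 1: killing occurs near $L=0$

For $\eta\in(0,1/2)$ and integers $j\ge1$, let
$$E_j=\{\alpha>j\}\cup\Big\{\alpha\le j<\zeta,\ \inf_{[j,j+1]}L<-j^\eta\Big\}\cup\{j<\zeta\le j+1,\ L_\zeta>j^\eta\}.$$
We claim that
$$Q(E_j)+B(E_j)\le Ce^{-j^\eta/4}, \tag{10}$$
where under $B$ time is cut off at $t$.

Indeed, $Q(\alpha\le j,|S_j|>j^2)\le Ce^{-j}$. By (8), the remaining mass that is alive at time $j$ with $L_j<-j^\eta/2$ is at most $Cj^{2d}e^{-j^\eta/2}$. An oscillation of size $j^\eta/2$ in unit time has probability at most $Ce^{-j^\eta}$. Above level $j^\eta$ the killing rate is at most $Ce^{-j^\eta}$. Passing from $Q$ to $B$ costs only a power of $j$. This proves (10).

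### Step 2: the case $\Delta(r)>0$

Here $L$ has drift at least $c>0$, so $Q(j<\zeta\le j+1)\le Ce^{-cj}$. Hence $B(A<\zeta\le t)\le Ce^{-cA}$. For fixed $A$, (5) and dominated convergence give $B(\alpha\le A<\zeta)\to Q^r(\alpha\le A<\zeta)$. Thus $B(\zeta>t)\to Q^r(\zeta=\infty)$.

This limit is positive, because the integrated killing rate is a.s. finite. Since $Y\sim t\Delta(r)$, (9) proves the theorem with
$$\kappa=c_rQ^r(\zeta=\infty)/\Delta(r).$$
If $f$ is replaced by $\epsilon f$, the total mass of $Q^r$ tends to $0$, so $\kappa_{\epsilon f}\to0$.

*For the rest of this section $\Delta(r)=0$.* Note that $r\ne0$, since $r\cdot\nabla\psi(r)=\psi(r)>0$.

### Step 3: the first moment of the surviving mass

Take $\eta=1/20$. We first show that
$$Q(\zeta>s)\le Cs^{-1/3}\qquad(1\le s\le1/|\delta|). \tag{11}$$
Let $j_0=\lceil s^\eta\rceil$. Outside a set of measure $O(s^{-10})$, no $E_j$ with $j\ge j_0$ occurs and $L_{j_0}\le s^{2\eta}$. Survival to time $s$ then forces $L\ge-s^\eta$ on $[j_0,s]$. The drift contributes at most $1$ on this interval. So Lemma 3 bounds the measure by $Cs^{2\eta-1/2}$, which proves (11).

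Combine (10) and (11), using Cauchy–Schwarz on the events $E_j$. For the same range of $s$ this gives
$$Q[\,|L_\zeta|;\ s<\zeta\le2s]+Q[L_s^-;\ \alpha\le s<\zeta]\le Cs^{-1/4}. \tag{12}$$

Put $I_\rho(s)=Q^\rho[L_s;\alpha\le s<\zeta]$. Optional stopping gives
$$I_\rho(m)-I_\rho(A)=Q[L_\alpha;A<\alpha\le m]-Q[L_\zeta;A<\zeta\le m]+\delta\int_A^mQ(\alpha\le u<\zeta)\,du .$$
Summing (12) over dyadic intervals, we get
$$|I_\rho(m)-I_\rho(A)|\le CA^{-1/4}+C|\delta|m\qquad(1\le A\le m\le1/|\delta|). \tag{13}$$
For $\rho=r$ we have $\delta=0$, so $I=\lim_{s\to\infty}I_r(s)$ exists. For fixed $A$, $I_\rho(A)$ is continuous in $\rho$. Hence (12) and (13) give
$$Q^\rho[L_m^+;\alpha\le m<\zeta]\to I\qquad\text{if }\rho\to r,\ m\to\infty,\ \delta m\to0 . \tag{14}$$

To see that $I>0$, take $\rho=r$ and a walker alive at time $1$ with $L_1=a>0$. Let $\vartheta$ be its first later time below $0$. By optional stopping and Lemma 3,
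$$E[L_s;\zeta\wedge\vartheta>s]\ge a-E[L_\zeta;\zeta<\vartheta]\ge a-CE\int_1^\vartheta L_ue^{-L_u}du\ge a-C' .$$
By (8), walkers with $a>C'$ have positive mass. So $I>0$ by (14).

Set
$$\kappa=2c_rI/\sigma_r^2 .$$
If $f$ is replaced by $\epsilon f$, the constant in (13) stays bounded, while $I_r(A)\to0$ for fixed $A$. So again $\kappa_{\epsilon f}\to0$.

### Step 4: the range $\Phi\ge t^\varepsilon$

Fix $\varepsilon\in(0,1/2)$. Here $\delta=\Phi/t\to0$. Put $m=\lfloor\delta^{-\varepsilon/10}\rfloor$ and $\eta=\varepsilon/200$. By (4), (5) and (10), the following three statements hold outside a set of $B$-measure $o(\delta)$.

1. $\alpha\le\sqrt m$ and $|S_m-mz/t|\le m^{2/3}$. In particular $|L_m|\le Cm^{2/3}$.
2. No $E_j$ with $j\ge m$ occurs.
3. $L_u>\sqrt u$ for all $u\in[\delta^{-3},t]$.

For statement 3, use $\delta u\ge u^{2/3}$ and sum over unit intervals.

On this event, survival to time $t$ implies $L\ge-m^{1/4}$ on $[m,t]$. Killing during $(m,t]$ implies $\zeta<\delta^{-3}$, and so $L_\zeta\le m^{1/4}$. Thus, up to measure $o(\delta)$,
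$$\Big\{\zeta>m,\ \inf_{[m,t]}L\ge2m^{1/4}\Big\}\subset\{\zeta>t\}\subset\Big\{\zeta>m,\ \inf_{[m,t]}L\ge-m^{1/4}\Big\}.$$

Condition on a past up to time $m$ that satisfies statement 1. The remaining path is a bridge, along which $L$ gains $\Phi-L_m\sim\delta t$. Lemma 4, with $\varepsilon/2$ in place of $\varepsilon$, applies for $m^{1/4}\le a\le m$. Smaller $a$ are handled by monotonicity. Each of the two barrier events therefore has conditional probability
$$\frac{2\delta}{\sigma_r^2}\Big((1+o(1))L_m^++O(m^{1/4})\Big).$$

On statement 1, the density of $B$ with respect to $Q$ up to time $m$ tends to $1$ uniformly. By (4) and Cauchy–Schwarz, restricting to statement 1 does not change the limit in (14). By (11), $m^{1/4}Q(\zeta>m)\to0$. So $B(\zeta>t)\sim2\delta I/\sigma_r^2$, and (9) gives $h(t,z)\sim\kappa Ye^{-Y}$.

### Step 5: the range $|\Phi|\le t^\varepsilon$

Take $m=\lfloor t^{\varepsilon/10}\rfloor$ and $\eta=\varepsilon/50$. Statements 1 and 2 hold outside a set of measure $O(t^{-10})$. Survival then forces $L_u-L_m\ge-m$ on $[m,t]$.

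Add a positive linear drift to this process so that its total gain is $2t^\varepsilon$. This only increases the probability of the barrier event. Lemma 4 then gives $B(\zeta>t)\le Cmt^{\varepsilon-1}\le Ct^{2\varepsilon-1}$.

If $\Phi<-t^\varepsilon$, we simply use $h\le1\le e^{-Y}$. Together with Step 4, we have shown that for every $\varepsilon>0$,
$$h(t,z)=\big((\kappa+o(1))Y^++O(t^\varepsilon)\big)e^{-Y}. \tag{15}$$

### Step 6: from $O(t^\varepsilon)$ to $O(1)$

Fix $\varepsilon=1/20$. The theorem is trivial for $Y<0$. For $Y>t^\varepsilon$ it follows from (15) with $\varepsilon/2$. So assume $0\le Y\le t^\varepsilon$, and put $s=t^{1/4}$.

The derivative of $\gamma\mapsto\Delta(\gamma\rho)$ at $\gamma=1$ is $\sigma_\rho^2>0$. So there is $\rho'=\rho+O(t^{\varepsilon-1})$ with $\Delta(\rho')=0$. Put
$$Y_i(u)=Y+\psi(\rho')u-\rho'\cdot X_i(u).$$
Call a particle *good* if this quantity has been nonnegative along its whole ancestral line.

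By Doob's inequality, all particles up to time $s$ are good with probability at least $1-e^{-Y}$. By a first moment bound, they all stay within distance $Cs$ of the origin with probability at least $1-e^{-s}\ge1-e^{-Y}$.

On these two events, Taylor's formula gives $Y(t-s,z-X_i(s))=Y_i(s)+o(1)$. The branching property and (15) then give
$$\mathbb E[\Pi_t(z)|\mathcal F_s]=\prod_i(1-h_i),\qquad h_i=\big((\kappa+o(1))Y_i(s)+O(t^\varepsilon)\big)e^{-Y_i(s)} .$$
Let $\Gamma=\sum_{\rm good}Y_i(s)e^{-Y_i(s)}$ and $\Gamma'=\sum_{\rm good}e^{-Y_i(s)}$. From $1-e^{-\sum h_i}\le1-\prod(1-h_i)\le\sum h_i$ we obtain
$$|h(t,z)-\kappa\,\mathbb E\Gamma|\le o(1)\,\mathbb E\Gamma+C\,\mathbb E\Gamma^2+O(t^\varepsilon)\,\mathbb E\Gamma'+2e^{-Y}.$$

The many-to-one formula and Lemma 3 give
$$\mathbb E\Gamma=(Y+O(1))e^{-Y},\qquad t^\varepsilon\,\mathbb E\Gamma'\le Ct^{\varepsilon}(1+Y)s^{-1/2}e^{-Y}=o(e^{-Y}).$$
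The many-to-two formula and Lemma 3, with $\xi_0=Y$, give
$$\mathbb E\Gamma^2\le e^{-Y}E[\xi_s^2e^{-\xi_s};\vartheta>s]+Ce^{-Y}E\int_0^\vartheta(\xi_u+C)^2e^{-\xi_u}du\le Ce^{-Y}.$$
This proves Theorem 2. $\square$

## 4. Adding the catalysts

Fix a sequence $x$ as in Theorem 1. In this section and the next two, $r,\psi,\Delta,g,n,\omega$ denote the values at $x$, and $\kappa$ is the constant of Theorem 2 at $r_\theta$. Note that $n\asymp\tau\asymp|x|$.

At the point $(n,x)$ we have $\Phi=n\Delta$, $\partial_t\Phi=-\psi$, $\partial_t^2\Phi=\omega^2/n$ and $\nabla_z\Phi=r$. Write $s=n+(p/\psi)\log n-a$, so that $\psi\,(t_0-s)=n\Delta+\psi a$ by (2). For fixed $w$, uniformly in $|s-n|\le\sqrt n\log n$, Taylor's formula gives
$$Y(s,x-w)=\psi\,(t_0-s)-r\cdot w+\frac{\omega^2a^2}{2n}+o(1). \tag{16}$$

**Lemma 5.** *For each $\gamma\in(0,1)$, all large $x$, all $s\ge0$ and all $w\in\mathbb Z^d$,*
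$$h(s,x-w)\le C\exp\big(C|w|-\gamma\psi\,(t_0-s)\big). \tag{17}$$
*If $s\le t_0$ and $|s-n|\ge\sqrt n\log n$, then*
$$h(s,x-w)\le C\exp\big(C|w|-\psi\,(t_0-s)-c\log^2n\big). \tag{18}$$

*Proof.* For (18), use (7) with $\rho=r+\epsilon\nabla\psi/|\nabla\psi|^2$. Then
$$\rho\cdot x-\psi(\rho)s=\psi\,(t_0-s)-p\log n+\epsilon(n-s)+O(\epsilon^2n).$$
Choose $\epsilon=\pm c'n^{-1/2}\log n$, with the sign of $n-s$ and with $c'$ small.

For (17) we may assume $s\le t_0$, since $h\le1$. If $|w|\ge\log n$, use (7) with $\rho=r$. If $|s-n|\ge\sqrt n\log n$, use (18). In the remaining case $(x-w)/s\to\nabla\psi(r_\theta)$, so Theorem 2 and $h\le1$ give $h\le Ce^{-\gamma Y}$. By the definition of $\Phi$, $Y\ge\psi\,(t_0-s)-r\cdot w+o(1)$. $\square$

For the process with catalysts, put
$$u(t,y)=1-\mathbb E_y\Pi_t(x),\qquad D(t,y)=u(t,y)-h(t,x-y).$$
Define $F_y$ like $F$, using the rates $\beta_j(y)$. Subtracting the two backward equations gives $D(0,\cdot)=0$ and
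$$\partial_tD=(\mathcal L+V-\tilde k)D+G .$$
Here, with $h=h(t,x-y)$,
$$\tilde k=V(y)-\frac{F_y(u)-F_y(h)}{u-h}\in[0,C(u+h)],\qquad G=F_y(h)-F(h)=(v(y)+O(h))\,h\,\mathbf 1_K(y).$$
For hitting times the equation holds for $y\ne x$, and $D(t,x)=0$.

Let $\vartheta_x$ be the hitting time of $x$ by the walk in the hitting-time case, and let $\vartheta_x=\infty$ otherwise. The Feynman–Kac formula gives
$$D(t,y)=E_y\int_0^{t\wedge\vartheta_x}\exp\Big(\int_0^a\big(V(S_s)-\tilde k(t-s,S_s)\big)ds\Big)G(t-a,S_a)\,da . \tag{19}$$
In particular,
$$|D(t,y)|\le C\sum_{w\in K}\int_0^tM_a(y,w)\,h(t-a,x-w)\,da . \tag{20}$$

For fixed $s$, with probability tending to one as $x\to\infty$,
$$\mathbb E[\Pi_t(x)|\mathcal F_s]=\prod_i\big(1-u(t-s,X_i(s))\big). \tag{21}$$
We estimate such products by $|\prod(1-u_i)-e^{-\sum u_i}|\le\sum u_i^2$. We then pass to the limit with the following lemma.

**Lemma 6.** *Let $\Pi_x\in[0,1]$ be $\mathcal F_\infty$-measurable, and let $\Theta_s\in[0,1]$ be $\mathcal F_s$-measurable. Suppose that*
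$$\lim_{s\to\infty}\limsup_x\,\mathbb E\big|\mathbb E[\Pi_x|\mathcal F_s]-\Theta_s\big|=0 .$$
*Then $\Theta_s$ converges in $L^1$ to some $\Theta$, and $\mathbb E[\Pi_x;E]\to\mathbb E[\Theta;E]$ for every event $E$.*

*Proof.* Let $\Theta$ be a weak $L^2$ limit point of $(\Pi_x)$. Weak lower semicontinuity gives $\mathbb E|\mathbb E[\Theta|\mathcal F_s]-\Theta_s|\to0$. By martingale convergence, $\Theta_s\to\Theta$ in $L^1$. So the limit point is unique. $\square$

## 5. Pulled directions

Write $\psi_\theta=\psi(r_\theta)>\nu$, and let $t=t_0+\lambda/\psi$. Put
$$A(s)=\sum_ie^{-\ell_i(s)},\qquad Z(s)=\sum_i\ell_i(s)e^{-\ell_i(s)}.$$

**The sum $A(s)$ tends to $0$ in probability.** By the many-to-one formula, a sum over particles weighted by $e^{-\ell_i}$ becomes an expectation under $P^{r_\theta}$ weighted by $\exp\int_0^sv(S_a)\,da$. For every $s$, this weight is at most
$$\Upsilon=1+\int_0^\infty|v(S_a)|\exp\Big(\int_0^av(S_u)\,du\Big)da .$$
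By (1), $E^{r_\theta}\Upsilon\le1+C\int_0^\infty e^{-(\psi_\theta-\nu)a}da<\infty$.

Stop each line of descent when $\ell$ first falls below $-R$. The many-to-one formula shows that this happens on some line with probability at most $Ce^{-R}$. The expected contribution of all other lines to $A(s)$ tends to $0$, by Lemma 3 and dominated convergence. Now let $R\to\infty$.

**Convergence.** Choose $\gamma<1$ with $\gamma\psi_\theta>\nu$. By (20), (1) and (17),
$$\limsup_x\mathbb E\sum_i|D(t-s,X_i(s))|\le C_\lambda\int_s^\infty e^{-(\gamma\psi_\theta-\nu)a}da ,$$
which tends to $0$ as $s\to\infty$. So in (21) we may replace $u$ by $h_i=h(t-s,x-X_i(s))$.

By (16), $Y(t-s,x-X_i(s))\to\ell_i(s)-\lambda$. On $\{A(s)\le1\}$ all the $\ell_i(s)$ are nonnegative, and Theorem 2 gives
$$\limsup_x\Big(\Big|\sum_ih_i-\kappa e^\lambda Z(s)\Big|+\sum_ih_i^2\Big)\le C_\lambda A(s).$$
So Lemma 6 applies with $\Theta_s=\exp(-\kappa e^\lambda Z(s)^+)$. It shows that $Z(s)$ converges in probability to some $Z_\theta\in[0,\infty]$, and it gives the limits in (a) and (b).

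By (17) and (20), $\limsup_xu(t,0)\le Ce^{\gamma\lambda}$. Letting $\lambda\to-\infty$ shows that $Z_\theta<\infty$ a.s.

The same argument applies from any starting point. It also applies to the homogeneous process, for which $D=0$.

**Positivity.** Take $r'=(1-\epsilon)r_\theta$ with $\epsilon>0$ small, and put $\gamma'=1-\epsilon/2$. Since $r_\theta\cdot\nabla\psi(r_\theta)=\psi_\theta$, we have $\nu<\psi(r')<\gamma'\psi_\theta$.

Decompose the walk at its first visit to $K$. Use (1) after that time, and optional stopping of $e^{r'\cdot S_s-H(r')s}$ before it. For $w\in K$ and $r_\theta\cdot y\ge0$ this gives
$$M_a(y,w)\le Ce^{\psi(r')a+r'\cdot y}\le Ce^{\gamma'(\psi_\theta a+r_\theta\cdot y)} .$$

Now take $\lambda=-R-r_\theta\cdot y$, with $R$ large and fixed. By (16) and Theorem 2,
$$\liminf_xh(t,x-y)\ge(\kappa R-C)e^{-R}>0 .$$
By (20), and (17) with $\gamma>\gamma'$,
$$\limsup_x|D(t,y)|\le Ce^{-(\gamma-\gamma')r_\theta\cdot y}.$$
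Hence $\lim_xu(t,y)>0$ when $r_\theta\cdot y$ is large, which means $\mathbb P_y(Z_\theta>0)>0$.

Since $A(s)\to0$ in each subtree, $Z_\theta$ is a sum of positive multiples of the limits for the subtrees rooted at any fixed time. By irreducibility, $\mathbb P_y(Z_\theta>0)>0$ for every $y$.

Lévy's zero–one law now shows that $Z_\theta>0$ a.s. on the event that $K$ is occupied at arbitrarily large times. For the homogeneous process, the same law and translation invariance show that $Z_\theta>0$ a.s. on survival. Finally, on the event that $K$ is never occupied after an integer time $j$, the process coincides after time $j$ with a homogeneous one. So $Z_\theta>0$ a.s. on survival.

## 6. Pushed and critical directions

Now $\psi(r_\theta)=\nu$. Since $\nabla\psi(r_\theta)\ne0$, we have $\nu>\min\psi$.

**Lemma 7.** *There are positive functions $\varphi,\varphi^*$ with $M_t\varphi=e^{\nu t}\varphi$ and $\varphi^*M_t=e^{\nu t}\varphi^*$, such that $\varphi(z)\le Ce^{C|z|}$ and $\pi=\varphi\varphi^*$ is a probability measure with exponential tails. The chain $\hat S$ with transition function $e^{-\nu t}M_t(y,z)\varphi(z)/\varphi(y)$ has bounded jump rates and converges in law to $\pi$. Moreover $\chi_\theta>0$.*

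*Proof.* Let $r_0$ minimise $\psi$, put $\psi_0=\psi(r_0)$, and let $\mathcal L^{r_0}$ be the generator of $P^{r_0}$. Conjugating $\mathcal L+V$ by $e^{r_0\cdot y}$ gives the operator $\mathcal B=\mathcal L^{r_0}+\psi_0+v$ on $\ell^2(\mathbb Z^d)$.

For large $c_0$, the matrix $\mathcal B+c_0$ is nonnegative and irreducible. It is a finite-rank perturbation of an operator of norm $\psi_0+c_0$. Its spectral radius $\nu'+c_0$ is at least $\nu+c_0$, because $e^{t\mathcal B}(0,0)=M_t(0,0)$.

We use the Krein–Rutman theorem in the following form [18]: if the spectral radius of a positive operator exceeds its essential spectral radius, then it is an eigenvalue of the operator and of its adjoint, with nonnegative eigenvectors. Here the eigenvectors are positive by irreducibility. Undoing the conjugation and normalising gives $\varphi$ and $\varphi^*$.

The associated chain has bounded jump rates $\sum q+\nu'-V(y)$ and invariant probability $\pi$. Hence $e^{-\nu't}M_t(y,z)\to\varphi(y)\varphi^*(z)$, and so $\nu'=\nu$.

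The right eigenvector $\tilde\varphi$ of $\mathcal B$ satisfies $\tilde\varphi=(\nu-\psi_0-\mathcal L^{r_0})^{-1}(v\tilde\varphi)$. The kernel of this resolvent decays exponentially and $v$ has finite support, so $\tilde\varphi$ decays exponentially. The same holds for the left eigenvector. This gives the bounds on $\varphi$ and $\pi$.

For the last claim,
$$E^{r_\theta}e^{\int_0^sv(S_a)da}=1+\int_0^s\sum_{w\in K}e^{-\nu a}M_a(0,w)e^{r_\theta\cdot w}v(w)\,da=(\varphi(0)\chi_\theta+o(1))\,s .$$
The walk is transient under $P^{r_\theta}$. So from some $w\in K$ it leaves $K$ forever at a positive rate. Paths that do so before time $s$ contribute at least $c\int_0^se^{-\nu a}M_a(0,w)\,da\ge c's$ to the left side, for large $s$. Hence $\chi_\theta>0$. $\square$

Let $t=t_1+\lambda/\nu$. Since $g\to0$, (3) gives $J\to\infty$, and so $t_0-t\to\infty$. By (17),
$$\sup_{s\le t}h(s,x-w)\to0\qquad\text{for each fixed }w. \tag{22}$$

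**Lemma 8.** *For each fixed $w$,*
$$\int_0^te^{\nu(t-s)}h(s,x-w)\,ds\longrightarrow\kappa\,e^{\lambda+r_\theta\cdot w}.$$

*Proof.* Since $\nu\le\psi$ and $t\le t_0$, (18) shows that the range $|s-n|\ge\sqrt n\log n$ is negligible. On the rest, use the variable $a$ of (16). Because $g\Delta=0$, we have $g\,(t_0-s)=ga$. By Theorem 2 and (16), the integrand is
$$\frac{e^{\lambda+r\cdot w}}{J}\Big((\kappa+o(1))(n\Delta+\psi a)+O(1+a^2/n)\Big)\exp\Big(-ga-\frac{\omega^2a^2}{2n}\Big).$$
The constraint $s\le t$ reads $n\Delta+\psi a\ge\psi\,(\log J-\lambda)/\nu$.

Compare this with the integral (3), noting that $e^{-ga}\le1$ wherever $n\Delta+\psi a\ge0$.

- The constraint removes $O(\log^2J)$ from (3).
- The restriction $|s-n|\le\sqrt n\log n$ removes $o(1)$.
- The term $O(1+a^2/n)$ adds $O(\min(\sqrt n,1/g))=O(\sqrt J)$.

All three errors are $o(J)$. $\square$

**The nonlinear terms.** We have $M_a(z,w)\le e^{\nu a}\varphi(z)/\varphi(w)$. So (20) and Lemma 8 give, for large $x$, all $z$ and all $a\le t$,
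$$|D(t-a,z)|\le C\varphi(z)e^{\lambda-\nu a}. \tag{23}$$
Here and below the constants do not depend on $\lambda$, although the meaning of "large $x$" does.

Since $\tilde k\le C\min(1,h+|D|)$ and $t_0-t\to\infty$, (17) and (23) imply, for any $\eta\in(0,1)$,
$$\tilde k(t-a,z)\le C\exp\big(\eta(\lambda+C|z|-ca)\big).$$
By stationarity, $\hat P_y(\hat S_a=z)\le\pi(z)/\pi(y)$. For small fixed $\eta$ it follows that
$$\hat E_y\int_0^t\tilde k(t-a,\hat S_a)\,da\le C_ye^{\eta\lambda}.$$
Since the jump rates are bounded, we also have $\hat P_y(\vartheta_x\le t)\le C_y(1+t)\pi(x)\to0$.

In terms of $\hat S$, formula (19) reads
$$D(t,y)=\varphi(y)\sum_{w\in K}\int_0^t\frac{e^{\nu a}G(t-a,w)}{\varphi(w)}\,\hat E_y\Big[e^{-\int_0^a\tilde k(t-s,\hat S_s)ds};\ \hat S_a=w,\ a<\vartheta_x\Big]da .$$
The expectation differs from $\hat P_y(\hat S_a=w)$ by at most $C_ye^{\eta\lambda}+o(1)$, and $\hat P_y(\hat S_a=w)\to\pi(w)$ as $a\to\infty$. By (22), bounded values of $a$ contribute $o(1)$, and $G=(v(w)+o(1))h$. Lemma 8, (22) and (23) now yield
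$$\limsup_x\big|u(t,y)-\kappa\chi_\theta e^\lambda\varphi(y)\big|\le Ce^\lambda\varphi(y)\min(1,C_ye^{\eta\lambda}). \tag{24}$$

**Convergence.** The process $W(s)=e^{-\nu s}\sum_i\varphi(X_i(s))$ is a nonnegative martingale, so its limit $W$ exists and is finite.

Apply (24) in (21), with $\lambda-\nu s$ in place of $\lambda$. After enlarging $C_y$ to absorb the term $\sum u_i^2$, we obtain
$$\limsup_x\Big|\mathbb E[\Pi_t(x)|\mathcal F_s]-e^{-\kappa\chi_\theta e^\lambda W(s)}\Big|\le Ce^{\lambda-\nu s}\sum_i\varphi(X_i(s))\min\big(1,C_{X_i(s)}e^{\eta(\lambda-\nu s)}\big).$$
The expectation of the right side is
$$Ce^\lambda\varphi(0)\,\hat E_0\min\big(1,C_{\hat S_s}e^{\eta(\lambda-\nu s)}\big).$$
This tends to $0$ as $s\to\infty$, because $(\hat S_s)$ is tight. Fatou's lemma and Lemma 6 give the limits in (a) and (b).

**Positivity.** For very negative $\lambda$, (24) gives $\lim_xu(t,0)>0$. Hence $\mathbb P(W>0)>0$. By Lévy's zero–one law, $W>0$ a.s. on $\mathcal I$.

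**End of the proof.** In every direction $\Xi$ is finite, and $\kappa_{\epsilon f}\to0$ as $\epsilon\downarrow0$ for finite $f$. So the limiting Laplace transforms in (b) are continuous at zero, and the configuration converges in law. This completes the proof of Theorem 1. $\square$

## References

1. E. Aïdékon, Convergence in law of the minimum of a branching random walk, *Ann. Probab.* 41 (2013).
2. J. Blanchet and Z. Zhang, Tightness analysis of first passage times of $d$-dimensional branching random walk, arXiv:2410.02635.
3. S. Bocharov and L. Wang, Branching Brownian motion with spatially-homogeneous and point-catalytic branching, arXiv:1803.10479.
4. M. Bramson, Convergence of solutions of the Kolmogorov equation to travelling waves, *Mem. Amer. Math. Soc.* 44 (1983).
5. E. Vl. Bulinskaya, Spread of a catalytic branching random walk on a multidimensional lattice, *Stochastic Process. Appl.* 128 (2018); arXiv:1606.01285.
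6. E. Vl. Bulinskaya, Fluctuations of the propagation front of a catalytic branching walk, *Teor. Veroyatn. Primen.* 64 (2019); arXiv:1908.05100.
7. Ph. Carmona and Y. Hu, The spread of a catalytic branching random walk, *Ann. Inst. Henri Poincaré Probab. Stat.* 50 (2014).
8. B. Chauvin and A. Rouault, KPP equation and supercritical branching Brownian motion in the subcritical speed area. Application to spatial trees, *Probab. Theory Related Fields* 80 (1988).
9. J. Gärtner, Location of wave fronts for the multi-dimensional K-P-P equation and Brownian first exit densities, *Math. Nachr.* 105 (1982).
10. S. C. Harris and M. I. Roberts, The many-to-few lemma and multiple spines, *Ann. Inst. Henri Poincaré Probab. Stat.* 53 (2017).
11. P. Hebbar and L. Koralov, Distribution of particles near the front in supercritical branching Brownian motion with compactly supported branching, arXiv:2601.10833.
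12. Yuanyang Hu, Bramson correction and convergence to the critical wave for Fisher–KPP equations on $\mathbb Z^d$, arXiv:2609.10143.
13. J. F. C. Kingman, On queues in heavy traffic, *J. Roy. Statist. Soc. Ser. B* 24 (1962).
14. S. Lalley and T. Sellke, A conditional limit theorem for the frontier of a branching Brownian motion, *Ann. Probab.* 15 (1987).
15. S. Lalley and T. Sellke, Travelling waves in inhomogeneous branching Brownian motions II, *Ann. Probab.* 17 (1989).
16. C. Mailler and B. Schapira, A localisation phase transition for the catalytic branching random walk, arXiv:2412.11842.
17. Y. Nishimori and Y. Shiozawa, Limiting distributions for the maximal displacement of branching Brownian motions, arXiv:1903.02851.
18. R. D. Nussbaum, Eigenvectors of nonlinear positive operators and the linear Krein–Rutman theorem, in *Fixed Point Theory*, Lecture Notes in Math. 886, Springer, 1981.
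19. J.-M. Roquejoffre, L. Rossi and V. Roussier-Michon, Sharp large time behaviour in $N$-dimensional Fisher–KPP equations, *Discrete Contin. Dyn. Syst.* 39 (2019).
20. L. Takács, *Combinatorial Methods in the Theory of Stochastic Processes*, Wiley, 1967.
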